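\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\ex{\textup{ex}}
\def\Forb{\textup{Forb}}
\def\eps{\epsilon}
\def\M{\mathcal{M}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{The number and typical structure of hypergraphs\\ without a loose cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_k$ be the $r$-uniform loose cycle with $k$ edges. For all $r,k\ge3$ we determine the number of $C_k$-free $r$-uniform hypergraphs on $[n]$ up to a factor $1+o(1)$, and we describe almost all of them. The best previous result, due to Balogh, Garcia and Methuku, gives the logarithm of this number asymptotically.

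With $t=\lfloor (k-1)/2\rfloor$, the number is asymptotic to $\frac{n^t}{t!}2^{\ex_r(n,C_k)}$ for odd $k$ and to $\frac{n^{t+2}}{2\,t!}2^{\ex_r(n,C_k)}$ for even $k$, and almost every $C_k$-free hypergraph is a subgraph of an extremal one. There is one exception: for triple systems without $C_4$, the factor in front of $2^{\ex_3(n,C_4)}$ is $n^{(1+o(1))n}$, and it is given by an explicit generating function.

The proof does not use the hypergraph container theorem. For $r>3$ its starting point is that there are only $2^{O(n^2\log n)}$ maximal $C_k$-free hypergraphs.
\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph ($r$-graph) $F$, let $\Forb_r(n,F)$ be the family of $r$-graphs on $[n]$ with no copy of $F$, and let $\ex_r(n,F)$ be the largest number of edges in a member of this family. The subgraphs of a largest member show that $|\Forb_r(n,F)|\ge 2^{\ex_r(n,F)}$. One can ask how good this bound is at three levels of precision: the order of magnitude of the exponent, the asymptotics of the exponent, and the asymptotics of the number itself. The last usually requires a description of a typical $F$-free $r$-graph. The model result is the theorem of Erd\H os, Kleitman and Rothschild~\cite{EKR} that almost all triangle-free graphs are bipartite. When $F$ is not $r$-partite, the exponent was found asymptotically by Nagle, R\"odl and Schacht~\cite{NRS}, and the typical structure is known in some cases, for example~\cite{BM,PS}.

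Less is known for $r$-partite $F$. Morris and Saxton~\cite{MS} proved that there are $2^{O(n^{1+1/l})}$ graphs without a cycle of length $2l$, and showed that for the $6$-cycle the exponent is not asymptotic to the extremal number. For hypergraphs, Balogh, Das, Delcourt, Liu and Sharifzadeh~\cite{BDDLS} found the typical structure of intersecting families. This paper concerns loose cycles.

\begin{definition}
For $k\ge3$, sets $e_1,\ldots,e_k$ form a \emph{loose $k$-cycle} if there are distinct vertices $v_1,\ldots,v_k$ with $e_i\cap e_{i+1}=\{v_i\}$ (indices modulo $k$), and sets that are not cyclically consecutive are disjoint. When all the sets have size $r$ we denote this $r$-graph by $C_k$.
\end{definition}

Throughout, we put
$$t=\left\lfloor\frac{k-1}{2}\right\rfloor\qquad\text{and}\qquad S=\binom nr-\binom{n-t}{r}=(t+o(1))\binom n{r-1},$$
so $S$ is the number of $r$-sets that meet a given $t$-set. Frankl and F\"uredi~\cite{FF}, F\"uredi and Jiang~\cite{FJ}, and Kostochka, Mubayi and Verstra\"ete~\cite{KMV} showed that for $r\ge3$ and large $n$,
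\begin{equation}\label{turan}
\ex_r(n,C_k)=\begin{cases}
S&\text{if $k$ is odd,}\\
S+\binom{n-t-2}{r-2}&\text{if $k$ is even and $(r,k)\ne(3,4)$,}\\
S+\max\{n-3,4\lfloor\frac{n-1}4\rfloor\}&\text{if $(r,k)=(3,4)$.}
\end{cases}
\end{equation}

The enumeration problem for $C_k$ was introduced by Mubayi and Wang~\cite{MW}. They bounded $|\Forb_r(n,C_k)|$ by $2^{O(n^2)}$ for $r=3$ and even $k$, and by $2^{O(n^{r-1}(\log n)^{(r-3)/(r-2)})}$ for $r>3$. After an improvement by Han and Kohayakawa~\cite{HK}, Balogh, Narayanan and Skokan~\cite{BNS} obtained $2^{O(n^{r-1})}$ in all cases (see also~\cite{FMS}), and asked whether
\begin{equation}\label{known}
|\Forb_r(n,C_k)|=2^{\ex_r(n,C_k)+o(n^{r-1})}.
\end{equation}
Jiang and Longbrake~\cite{JL} proved this for $r\ge5$. Very recently, Balogh, Garcia and Methuku~\cite{BGM} proved it for all $r,k\ge3$.

We replace the error factor $2^{o(n^{r-1})}$ in~\eqref{known} by $1+o(1)$. The typical structure is as follows, where $H-L$ denotes the set of edges of $H$ disjoint from $L$.

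\begin{definition}
Fix $r,k\ge3$. An $r$-graph is \emph{admissible} if
\begin{itemize}
\item it has no edges, when $k$ is odd;
\item every two of its edges share at least two vertices, when $k\ge6$ is even;
\item no two of its edges share exactly one vertex, when $k=4$.
\end{itemize}
Let $a(m)=a_{r,k}(m)$ be the number of admissible $r$-graphs on $[m]$. An $r$-graph $H$ is \emph{standard} if $H-L$ is admissible for some set $L$ of $t$ vertices.
\end{definition}

\begin{theorem}[Main Result]\label{Main}
For all $r,k\ge3$ there is $c=c(r,k)>0$ such that all but an $O(2^{-cn^{r-2}})$ proportion of the members of $\Forb_r(n,C_k)$ are standard, and
\begin{equation}\label{formula}
|\Forb_r(n,C_k)|=\bigl(1+O(2^{-cn^{r-2}})\bigr)\binom nt\,a(n-t)\,2^{S}.
\end{equation}
In particular,
$$\frac{|\Forb_r(n,C_k)|}{2^{\ex_r(n,C_k)}}=\begin{cases}
(1+o(1))\,n^t/t!&\text{if $k$ is odd,}\\
(1+o(1))\,n^{t+2}/(2\,t!)&\text{if $k$ is even and $(r,k)\ne(3,4)$,}\\
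n^{(1+o(1))n}&\text{if $(r,k)=(3,4)$.}
\end{cases}$$
If $(r,k)\ne(3,4)$, then almost every member of $\Forb_r(n,C_k)$ is a subgraph of a member with $\ex_r(n,C_k)$ edges.
\end{theorem}

For $(r,k)=(3,4)$, Lemma~\ref{Adm} gives $a(m)$ exactly, so~\eqref{formula} is an asymptotic formula in this case too.

None of the earlier enumeration results is used in the proof. Besides~\eqref{turan}, we rely on a shadow bound and a stability theorem from~\cite{KMV}, the Bollob\'as set-pair inequality, the regularity lemma, and the Ruzsa--Szemer\'edi theorem. The main new ingredients are a bound on the number of maximal $C_k$-free $r$-graphs, an encoding of $C_3$-free triple systems that costs one bit per pair, and the passage from approximate to exact structure.

\subsection{Definitions and notation}

We identify a hypergraph with its edge set and write $xy$ and $xyz$ for $\{x,y\}$ and $\{x,y,z\}$. The \emph{codegree} of a set is the number of edges containing it. For an $(r-1)$-set $f$, let $N(f)=N_H(f)$ be the set of vertices $v$ with $f\cup\{v\}\in H$. The \emph{shadow} $\partial H$ consists of the $(r-1)$-sets $f$ with $N_H(f)\ne\emptyset$. A \emph{loose path} is a sequence of edges in which consecutive edges share one vertex and other edges are disjoint. Its \emph{length} is its number of edges. It goes \emph{from $x$ to $y$} if $x\ne y$, the vertex $x$ lies only in the first edge, and $y$ lies only in the last.

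Logarithms are to base 2, and $n$ is large in terms of all constants. The constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on the forbidden hypergraph, unless a subscript shows a further dependence. We write $\binom N{\le m}=\sum_{i\le m}\binom Ni$. Since this is at most $(eN/m)^m$ for $0<m\le N$, and always at most $2^N$, we have
\begin{equation}\label{binom}
\log\binom N{\le m}=O(m^{7/8}N^{1/8})\qquad\text{for all }m,N\ge0.
\end{equation}

\section{Proof of the main result}

In this section we state an approximate structure theorem, collect some tools, and deduce Theorem~\ref{Main}.

\subsection{Main technical statement}

\begin{theorem}\label{Approx}
Let $r,k\ge3$ and $\beta>0$. There is $c'>0$ such that, for large $n$, all but at most $2^{(t-c')\binom n{r-1}}$ of the $r$-graphs $H\in\Forb_r(n,C_k)$ have a $t$-set $L$ with $|H-L|\le\beta n^{r-1}$.
\end{theorem}

The proof is given in Section~\ref{sec:large} for $r>3$, in Section~\ref{sec:three} for $r=3$ and $k\ge4$, and in Section~\ref{sec:triangle} for $r=k=3$.

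\subsection{Shadows and kernels}\label{sec:kernels}

Kostochka, Mubayi and Verstra\"ete~\cite[Lemmas 3.1 and 3.2]{KMV} showed that
\begin{equation}\label{shadow}
|H|\le rk\,|\partial H|\qquad\text{for every $C_k$-free $r$-graph $H$.}
\end{equation}

The following notions are a simple form of the delta-system method; compare~\cite{F,FF}. A set $D$ is a \emph{kernel} of $H$ if, for every set $Y$ of at most $rk$ vertices outside $D$, some edge of $H$ contains $D$ and misses $Y$. Every edge is a kernel. For each non-kernel $D$, fix a set $Y_D$ of at most $rk$ vertices outside $D$ that meets every edge containing $D$. In particular, a pair of codegree more than $rk\,n^{r-3}$ is a kernel.

We can enlarge kernels to edges one at a time, always avoiding the other vertices in use. Hence \emph{if $k$ kernels form a loose $k$-cycle, then $H$ contains $C_k$}. In the same way, if two kernels, possibly equal, share exactly one vertex, then so do two edges. We use these facts without further comment.

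Given an edge $e$, call $A\subset e$ \emph{closed} if $Y_D\cap e\subset A$ for every non-kernel $D\subset A$. Intersections of closed sets are closed, so each $A\subset e$ has a smallest closed superset $\cl A\subset e$. We say that $A$ \emph{generates} $\cl A$.

\begin{lemma}\label{Closed}
Every closed set is a kernel. For each $j$, only $O(n^j)$ edges of $H$ are generated by at most $j$ of their vertices.
\end{lemma}
\begin{proof}
If $A\subset e$ is not a kernel, then $Y_A\cap e$ is nonempty and disjoint from $A$, so $A$ is not closed. We reach $\cl A$ from $A$ by repeatedly adding a vertex of some $Y_D$, where $D$ lies in the current set. There are at most $r$ steps and $O(1)$ options at each step, so a given set generates $O(1)$ edges.
\end{proof}

\subsection{Counting lemmas}

The next two lemmas are proved in Sections~\ref{sec:sparse} and~\ref{sec:adm}.

\begin{lemma}\label{Sparse}
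Let $r,k\ge3$ and $\alpha>0$, and let $n$ be large in terms of $\alpha$. Then $2^{O(\alpha^{1/3}n^{r-1})}$ members of $\Forb_r(n,C_k)$ have at most $\alpha n^{r-1}$ edges. Consequently, by~\eqref{shadow}, $|\Forb_r(m,C_k)|=2^{O(m^{r-1})}$ for all $m\ge1$.
\end{lemma}

\begin{lemma}\label{Adm}
If $k$ is even and $(r,k)\ne(3,4)$, then $a(m)=(1+o(1))\binom m2 2^{\binom{m-2}{r-2}}$, and in almost every admissible $r$-graph some pair lies in all edges. If $(r,k)=(3,4)$, then $a(m)=m^{(1+o(1))m}$ and
$$\sum_{m\ge0}a(m)\frac{x^m}{m!}=\exp\left(\frac{x^2e^x}{2}+x-\frac{x^2}2-\frac{x^3}3+\frac{5x^4}{24}\right).$$
\end{lemma}

For triple systems we need two more facts.

\begin{lemma}\label{GivenShadow}
For every graph $G$, there are $2^{O(|G|)}$ $C_3$-free $3$-graphs $H$ with $\partial H\subset G$.
\end{lemma}
\begin{proof}
We have $|H|\le9|G|$ by~\eqref{shadow}. Every 3-graph has a 3-partite subgraph with at least $2/9$ of its edges, so $H$ is a union of 3-partite 3-graphs $H_0,H_1,\ldots$ with $|H_i|\le9(7/9)^i|G|$. A triangle of $\partial H_i$ has one vertex in each part. If it were not an edge of $H_i$, then three edges covering its sides would form a $C_3$. Thus $\partial H_i$ determines $H_i$. By~\eqref{binom}, the number of choices for $H$ is at most $\prod_{i\ge0}\binom{|G|}{\le27(7/9)^i|G|}=2^{O(|G|)}$.
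\end{proof}

\begin{lemma}\label{Split}
Let $(X_i)_{i\in I}$ be a nonempty finite family of finite sets, and let $s\ge1$ be an integer. Then either $|\bigcup_{i\ne m}X_i|\le3s$ for some $m\in I$, or there are $I'\subset I$ and disjoint $s$-sets $A\subset\bigcup_{i\in I'}X_i$ and $A'\subset\bigcup_{i\notin I'}X_i$.
\end{lemma}
\begin{proof}
Let $X_m$ be a largest set, and suppose that the other sets cover more than $3s$ elements. If $|X_m|\ge s$, take $I'=\{m\}$. Otherwise take a minimal $I'$ whose sets cover at least $s$ elements; they cover fewer than $2s$. In both cases we can choose $A$ and then $A'$.
\end{proof}

\subsection{Proof of Theorem~\ref{Main}}

A set of $t$ vertices meets at most $2t$ edges of $C_k$. So it misses an edge if $k$ is odd, two edges if $k$ is even, and two consecutive edges if $k=4$. Hence standard $r$-graphs are $C_k$-free.

For a $t$-set $L$, let $H_L$ be the set of edges of $H$ that meet $L$. There are exactly
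$$\Lambda=\binom nt a(n-t)2^S$$
pairs $(H,L)$ with $H-L$ admissible. If $H-L'$ is admissible for a second $t$-set $L'$, then any two edges of $H-L'$ through a vertex $w\in L\setminus L'$ share another vertex. So $w$ has degree $O(n^{r-2})$ in $H$, which happens for a $2^{-\Omega(n^{r-1})}$ proportion of the choices of $H_L$. Thus there are $(1-2^{-\Omega(n^{r-1})})\Lambda$ standard $r$-graphs.

Put $M=\binom n{r-2}$. We will show that $O(2^{-M/5}\Lambda)$ members of $\Forb_r(n,C_k)$ are not standard. This gives the first assertion and~\eqref{formula}. The rest of the theorem then follows from~\eqref{turan} and Lemma~\ref{Adm}.

Choose $\gamma>0$ small in terms of $r,k$, and then $\beta>0$ small in terms of $\gamma$. By Theorem~\ref{Approx}, after discarding $2^{S-\Omega(n^{r-1})}$ hypergraphs we may assume that $H$ has a $t$-set $L$ with $|H-L|\le\beta n^{r-1}$. By Lemma~\ref{Sparse}, there are $2^{O(\beta^{1/3}n^{r-1})}$ choices for $L$ and $H-L$.

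Call $x\notin L$ \emph{poor} if, for some $w\in L$, fewer than $2\gamma M$ edges contain $x$ and meet $L$ exactly in $w$. The other vertices outside $L$ are \emph{rich}. These notions depend only on $L$ and $H_L$.

\begin{claim}\label{Cost}
For fixed $L$ and $1\le u\le\gamma n$, at most $2^{S-0.9uM}$ choices of $H_L$ have $u$ or more poor vertices.
\end{claim}
\begin{proof}
Choose a set $U$ of $u$ poor vertices, and a witness $w_x\in L$ for each $x\in U$, in at most $(tn)^u$ ways. For each $x\in U$ there are $\binom{n-t-u}{r-2}\ge(1-O(\gamma))M$ sets of size $r$ that meet $L\cup U$ exactly in $\{x,w_x\}$, and at most $2\gamma M$ of them are edges. These families are disjoint for different $x$. By~\eqref{binom}, the number of choices is at most $(tn)^u2^{S-(1-O(\gamma^{7/8}))uM}$.
\end{proof}

As $\beta$ is small in terms of $\gamma$, only $2^{S-\Omega(n^{r-1})}$ of our hypergraphs have at least $\lfloor\gamma n\rfloor$ poor vertices, and we discard them. When $r=k=3$ and $L=\{w\}$, we may also assume that
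\begin{equation}\label{nohole}
\text{for any disjoint $\lceil\gamma n\rceil$-sets $A,A'\subset[n]\setminus L$ there is an edge $wyy'$ with $y\in A$, $y'\in A'$.}
\end{equation}
Indeed, this fails for at most $4^n2^{S-\gamma^2n^2}$ choices of $H_L$, and so for $2^{S-\Omega(n^2)}$ choices of $H$.

Now fix $L$ and $H_L$. Let $U$ be the set of poor vertices and $u=|U|\le\gamma n$. A rich vertex and a vertex of $L$ always form a kernel. So for any nonempty $L'\subset L$ we can \emph{join two rich vertices through $L'$}: there is a path of $2|L'|$ kernel pairs between them that alternates between rich vertices and $L'$, and whose inner rich vertices avoid any given set of bounded size.

Let $B_0$, $B_1$ and $B_2$ consist of the edges of $H-L$ with no rich vertex, exactly one rich vertex, and at least two rich vertices, respectively.

\begin{claim}\label{Btwo}
$B_2$ is admissible.
\end{claim}
\begin{proof}
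If $k=2t+1$ and $e\in B_2$, then joining two rich vertices of $e$ through $L$ gives a $C_k$. Let $k=2t+2$. If $e,e'\in B_2$ share exactly one vertex, join a rich vertex of $e\setminus e'$ to a rich vertex of $e'\setminus e$ through $L$. If $k\ge6$ and $e,e'\in B_2$ are disjoint, split $L$ into two nonempty parts and join $e$ to $e'$ by two disjoint paths, one through each part. Each case gives a $C_k$.
\end{proof}

In particular, $H$ is standard if $u=0$.

\begin{claim}\label{Gain}
If $u\ge1$, then there are at most $2^{0.7uM}$ choices for $B_0\cup B_1$.
\end{claim}
\begin{proof}
Suppose that $r>3$. Divide the rich vertices into at most $2n/u$ blocks of size at most $u$. Each edge of $B_0\cup B_1$ lies in the union of $U$ and one block. By Lemma~\ref{Sparse}, the logarithm of the number of choices is $O(u^{r-1}\cdot n/u)=O(\gamma uM)$.

Now let $r=3$, so $M=n$. There are $2^{O(u^2)}$ choices for $B_0$. Put $s=1$ if $k\ge4$, and $s=\lceil\gamma n\rceil$ if $k=3$. For $v\in U$, apply Lemma~\ref{Split} to the sets $X_{v'}=\{y\text{ rich}:vv'y\in B_1\}$, where $v'\in U$. The second alternative would give a loose path $yv'v,\ vv''y'$ between rich vertices $y$ and $y'$, and this leads to a $C_k$:
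\begin{itemize}
\item If $k$ is even, join $y$ to $y'$ through $L$.
\item If $k\ge5$ is odd, take $w\in L$. As $y'$ is rich and $u\le\gamma n$, there is an edge $y'wy''$ with $y''\ne y$ rich. Add it to the path, and join $y$ to $y''$ through $L\setminus\{w\}$.
\item If $k=3$, then by~\eqref{nohole} we can choose $y\in A$ and $y'\in A'$ with $wyy'\in H$.
\end{itemize}
So there are a vertex $m(v)\in U$ and a set $Z(v)$ of at most $3s$ rich vertices such that every edge $vv'y\in B_1$ with $y$ rich has $v'=m(v)$ or $y\in Z(v)$. We can choose all $m(v)$ and $Z(v)$ in $2^{O(\gamma^{7/8}un)}$ ways. Up to exchanging $v$ and $v'$, each edge $vv'y\in B_1$ is then of one of three kinds.
\begin{itemize}
\item $m(v)=v'$ and $m(v')=v$. There are at most $un/2$ such triples.
\item $m(v)=v'$ and $y\in Z(v')$. There are at most $3su$ such triples.
\item $y\in Z(v)\cap Z(v')$. If $k\ge4$, there are at most $3u^2$ such triples. If $k=3$, the shadow of these edges lies in a known graph with at most $u^2+3su$ edges, so Lemma~\ref{GivenShadow} leaves $2^{O(\gamma un)}$ choices for them.
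\end{itemize}
In total there are at most $2^{(1/2+O(\gamma^{7/8}))un}$ choices.
\end{proof}

By Claims~\ref{Cost}, \ref{Btwo} and~\ref{Gain}, the number of members of $\Forb_r(n,C_k)$ that are not standard is at most
$$2^{S-\Omega(n^{r-1})}+\binom nt\sum_{u\ge1}2^{S-0.9uM}\cdot a(n-t)\cdot2^{0.7uM}=O(2^{-M/5}\Lambda),$$
as required.\qed

\section{Proof of Theorem~\ref{Approx} for $r>3$}\label{sec:large}

As in the work of Balogh, Das, Delcourt, Liu and Sharifzadeh~\cite{BDDLS} on intersecting families, we count the maximal objects with the set-pair inequality and then apply stability.

\subsection{Counting maximal hypergraphs}

We apply the set-pair inequality separately above each small set of vertices. The families $R_D$ below are known as representative families; see Monien~\cite{Mo}.

\begin{theorem}\label{Maximal}
Let $j\ge1$, and let $F$ be an $r$-graph in which every edge has at most $j$ vertices of degree greater than one. Then $\Forb_r(n,F)$ has $2^{O(n^j\log n)}$ members that are maximal under inclusion.
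\end{theorem}
\begin{proof}
Let $F$ have $q$ vertices and let $H$ be maximal. For each $D\subset[n]$ with $|D|\le j$, let $H^D$ be the set of edges containing $D$. Choose a minimal $R_D\subset H^D$ such that every set of at most $q$ vertices that is missed by a member of $H^D$ is missed by a member of $R_D$. By minimality, for each $e\in R_D$ there is a set $T_e$ of at most $q$ vertices that is missed by $e$ and by no other member of $R_D$. Bollob\'as's inequality~\cite{B} states that a system of pairs $(e,T_e)$ with $|e|\le r$, $|T_e|\le q$, and $e\cap T_{e'}=\emptyset$ exactly when $e=e'$, has at most $\binom{r+q}r$ members. So $R=\bigcup_DR_D$ has $O(n^j)$ edges, and it suffices to show that
$$H=\{e:R\cup\{e\}\text{ is $F$-free}\}.$$
If $e\in H$, then $R\cup\{e\}\subset H$ is $F$-free. If $e\notin H$, take a copy $F'$ of $F$ in $H\cup\{e\}$ with as many edges in $R\cup\{e\}$ as possible. Suppose that it has an edge $f\notin R\cup\{e\}$, and let $D$ be the set of vertices of $f$ that lie in other edges of $F'$. Since $f\in H^D$ misses $V(F')\setminus f$, so does some $f'\in R_D$. Replacing $f$ by $f'$ gives a copy of $F$ with more edges in $R\cup\{e\}$, a contradiction. Hence $F'\subset R\cup\{e\}$.
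\end{proof}

\subsection{Stability}

\begin{lemma}\label{Stab}
Let $r,k\ge3$ with $(r,k)\ne(3,3)$, and let $\beta>0$. There is $\zeta>0$ such that, for large $n$, every $H\in\Forb_r(n,C_k)$ with $|H|\ge(t-\zeta)\binom n{r-1}$ has a $t$-set $L$ with $|H-L|\le\beta n^{r-1}$.
\end{lemma}
\begin{proof}
By~\eqref{turan}, it is enough to show that $|H|\sim t\binom n{r-1}$ implies $|H-L|=o(n^{r-1})$ for some $t$-set $L$. For $k\ge4$ this is Theorem 6.2 of~\cite{KMV}. So let $k=3$ and $r\ge4$.

The graph $K$ of kernel pairs has no triangle. Call an edge \emph{generic} if it is not generated by $r-2$ of its vertices. By Lemma~\ref{Closed}, all but $O(n^{r-2})$ edges are generic. Let $e$ be generic. If all its $(r-1)$-subsets were closed, then all its pairs would be closed and $K$ would contain a triangle. So we can fix a decomposition $e=f\cup\{w\}$ with $|f|=r-1$ and $\cl f=e$. We call $f$ the \emph{base} and $w$ the \emph{tip} of $e$.

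For $A\subset f$ we have $\cl A\subset A\cup\{w\}$, because if $y\in\cl A\cap(f\setminus A)$ then $f\setminus\{y\}$ generates $e$. In particular, $\cl{xy}=xyw$ for every pair $xy\subset f$ that is not in $K$. This has three consequences.
\begin{enumerate}
\item[(i)] \emph{A base does not contain two pairs $xy,xz\in K$.} Otherwise $xy$, $xz$ and $\cl{yz}$ form a loose 3-cycle of kernels.
\item[(ii)] \emph{If the base $f$ contains no pair of $K$, then $xw\in K$ for all $x\in f$, and every edge with two vertices in $f$ contains $w$.} Indeed, $xw=\cl{xy}\cap\cl{xz}$ for distinct $x,y,z\in f$. An edge that contains $x,y\in f$ but not $w$ would form a loose 3-cycle with $xw$ and $yw$.
\item[(iii)] \emph{Distinct generic edges have distinct bases.} Suppose that $f$ is a base with two tips $w,w'$. By (ii), $f$ contains a pair $yz\in K$. Let $x$ be a third vertex of $f$. By (i), $xy,xz\notin K$, so $xyw$, $xzw'$ and $yz$ form a loose 3-cycle of kernels.
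\end{enumerate}

Since $|H|\sim\binom n{r-1}$, (iii) shows that almost all $(r-1)$-sets are bases. By (i), $K$ has $o(n^3)$ paths with two edges, and so $|K|=o(n^2)$. Therefore some pair $xy$ lies in $(1-o(1))\binom n{r-3}$ bases that contain no pair of $K$. Let $w$ be the tip of one of them. By (ii), every edge through $xy$ contains $w$, so all but $O(n^{r-4})$ of these bases have tip $w$. They cover $n-o(n)$ vertices, all of which are $K$-neighbors of $w$ by (ii). An edge of $H-\{w\}$ contains at most one $K$-neighbor of $w$. Thus $|\partial(H-\{w\})|=o(n^{r-1})$, and~\eqref{shadow} finishes the proof.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Approx} for $r>3$.}
Take $\zeta$ from Lemma~\ref{Stab}. If $H$ has no suitable $L$, then neither does a maximal $C_k$-free $r$-graph containing $H$, so the latter has fewer than $(t-\zeta)\binom n{r-1}$ edges. By Theorem~\ref{Maximal} with $j=2$, there are at most $2^{(t-\zeta)\binom n{r-1}+O(n^2\log n)}$ such $H$. As $r>3$, we may take $c'=\zeta/2$.\qed

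\section{Proof of Lemma~\ref{Sparse}}\label{sec:sparse}

For triple systems we need an extremal bound in terms of the maximum codegree. For bounded codegrees it follows from~\cite{CGJ}, but we need it for codegrees up to order $n$.

\begin{lemma}\label{Codeg}
Let $k\ge4$. If all pairs have codegree at most $\Delta$ in $H\in\Forb_3(n,C_k)$, then $|H|=O(\Delta^{1/2}n^{3/2})$.
\end{lemma}
\begin{proof}
Give each $xy\in\partial H$ a color $\chi(xy)\in N(xy)$. A random partition $[n]=X\sqcup Y\sqcup Z$ yields a graph of at least $\frac2{27}|\partial H|$ pairs between $X$ and $Y$ whose colors lie in $Z$. By~\eqref{shadow}, it has a subgraph $G$ of minimum degree $d=\Omega(|H|/n)$. We show that $d^2\le(4k+1)\Delta n$.

Suppose not, and fix a vertex $v\in Y$ of $G$. Let $J$ consist of the triples $\{x,y,\chi(xy)\}$ with $xv,xy\in G$ and $\chi(xy)\ne\chi(xv)$. None of them contains $v$, and $|J|\ge d(d-\Delta)>4k\Delta n$. So $J$ has a nonempty subgraph $J'$ of minimum degree more than $4k\Delta$.

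Choose $e_2\in J'$, let $x_1$ be its vertex in $X$, and put $e_1=\{v,x_1,\chi(x_1v)\}$. We extend $e_1,e_2$ to a loose path $e_1,\ldots,e_{k-1}$ using edges of $J'$. The new edges are attached alternately at vertices of $Y$ and of $Z$, starting so that $e_{k-1}$ is attached at a vertex $y\in Y$. At each step at most $2k\Delta$ edges are unavailable because they contain another used vertex.

For $e_{k-1}=\{x,y,\chi(xy)\}$ we also require that $\chi(xv)$ is not in $e_1\cup\cdots\cup e_{k-2}$. This excludes at most $2k\Delta$ vertices $x$, and so at most $2k\Delta$ further edges through $y$. Hence the path exists, and $\{x,v,\chi(xv)\}$ completes it to a $C_k$, a contradiction.
\end{proof}

\noindent{\bf Proof of Lemma~\ref{Sparse}.}
By~\eqref{shadow} we may assume that $\alpha\le rk$. If $r>3$, choose a maximal $C_k$-free $r$-graph containing $H$, and then at most $\alpha n^{r-1}$ of its $O(n^{r-1})$ edges. By Theorem~\ref{Maximal} and~\eqref{binom}, there are $2^{O(\alpha^{7/8}n^{r-1})}$ choices. If $r=k=3$, we get the same bound by choosing $\partial H$, which has at most $3\alpha n^2$ pairs, and applying Lemma~\ref{GivenShadow}.

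Now let $r=3$ and $k\ge4$, and put $h=\lceil\frac12\log n\rceil$. For $-1\le j<h$, let $\Gamma_j$ be the set of pairs of codegree more than $2^{-j-1}n$. Then $\Gamma_{-1}=\emptyset$ and $|\Gamma_j|=O(2^jn)$. For $0\le j<h$, let $H_j$ consist of the edges that contain a pair of $\Gamma_j$ but no pair of $\Gamma_{j-1}$, and let $H_h$ consist of the remaining edges. By Lemma~\ref{Codeg}, $|H_j|=O(2^{-j/2}n^2)$ for $0\le j\le h$.

There are $2^{O(n^{7/4}\log n)}$ choices for $H_h$ and all the $\Gamma_j$. For $j<h$, the 3-graph $H_j$ is then a subset of a known set of $O(2^jn^2)$ triples. Taking the geometric mean of our two bounds on its size gives $|H_j|=O(\alpha^{1/2}2^{-j/4}n^2)$. By~\eqref{binom}, the logarithm of the number of choices for $H_j$ is $O(\alpha^{7/16}2^{-3j/32}n^2)$. The sum over $j$ is $O(\alpha^{1/3}n^2)$.\qed

\section{Proof of Theorem~\ref{Approx} for $r=3$ and $k\ge4$}\label{sec:three}

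Theorem~\ref{Maximal} is too weak when $r=3$, and we use the following substitute. Balogh, Garcia and Methuku~\cite{BGM} obtain containers for this problem from balanced supersaturation. Here we construct them directly.

\begin{lemma}\label{Cover}
Let $k\ge4$ and $0<\eps<1$. For large $n$ there is a family $\mathcal F$ of $2^{O_\eps(n\log n)}$ triple systems on $[n]$, each with at most $t\binom n2+O_\eps(n)$ edges, such that every $H\in\Forb_3(n,C_k)$ satisfies $|H\setminus F|=O(\eps n^2)$ for some $F\in\mathcal F$.
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{Approx} for $r=3$ and $k\ge4$.}
Apply Lemma~\ref{Stab} with $\beta/4$ to obtain $\zeta\le\beta/4$, and let $\eps$ be small in terms of $\zeta$. Assign to each $H$ a member $F$ of $\mathcal F$ as in Lemma~\ref{Cover}. By Lemma~\ref{Sparse}, there are $2^{O(\eps^{1/3}n^2)}$ choices for $F$ and $H\setminus F$.

Take a maximal collection of edge-disjoint copies of $C_k$ in $F$, and let $q$ be its size. Then $F$ has at most $2^{|F|}(1-2^{-k})^q$ subgraphs that are $C_k$-free. If $|F|\le(t-\zeta/2)\binom n2$ or $kq\ge\frac\zeta2\binom n2$, this number is at most $2^{(t-\Omega(\zeta))\binom n2}$. So at most $2^{(t-\Omega(\zeta))\binom n2}$ hypergraphs $H$ are assigned to such $F$.

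For every other $F$, deleting the $q$ copies leaves a $C_k$-free 3-graph with at least $(t-\zeta)\binom n2$ edges. Lemma~\ref{Stab} gives a $t$-set $L$ with $|F-L|\le\beta n^2/2$, and so $|H-L|\le\beta n^2$.\qed

\medskip
The rest of this section proves Lemma~\ref{Cover}. Fix $H\in\Forb_3(n,C_k)$. We will describe $F$ using $O_\eps(n\log n)$ bits.

\subsection{Pairs of large codegree}

Let $\Gamma$ be the graph of pairs of codegree at least $\eps^2n$. By~\eqref{shadow}, $|\Gamma|\le Kn$, where $K=5k/\eps^2$. By Lemma~\ref{Codeg}, all but $O(\eps n^2)$ edges of $H$ contain a pair of $\Gamma$.

Put $\eta_0=\eps/(10k)$ and $\eta_{i+1}=\eta_i2^{-2K/\eta_i}$. For some $i\le\lceil2K/\eps\rceil$, the $\Gamma$-degrees that lie in $[\eta_{i+1}n,\eta_in)$ sum to at most $\eps n$. Let $W$ be the set of vertices of $\Gamma$-degree at least $\eta_in$, and put $V=[n]\setminus W$ and $\eta=\eta_{i+1}$. Since $|W|\le2K/\eta_i$,
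\begin{equation}\label{gap}
|W|=O_\eps(1)\qquad\text{and}\qquad\eta\,2^{|W|}\le\eps/(10k).
\end{equation}
Let $\Phi$ consist of the pairs of $\Gamma$ whose two vertices have $\Gamma$-degree less than $\eta n$. All but $O(\eps n^2)$ edges of $H$ meet $W$ or contain a pair of $\Phi$.

The \emph{type} of $x\in V$ is $\tau(x)=\{w\in W:xw\text{ is a kernel}\}$. A type, and each vertex of that type, is \emph{rare} if fewer than $3k$ vertices have it. There are $O_\eps(1)$ rare vertices. A non-kernel pair has codegree at most $3k$, so all but $O_\eps(n)$ of the edges meeting $W$ belong to
$$F_W=\{wxy:\ x,y\in V,\ x\ne y,\ w\in\tau(x)\cap\tau(y)\}.$$

\begin{claim}\label{Close}
Let $1\le j\le t$. If $x,y\in V$ are not rare and $|\tau(x)\cap\tau(y)|\ge j$, then $H-W$ has no loose path of length $k-2j$ from $x$ to $y$.
\end{claim}
\begin{proof}
Such a path could be closed to a loose $k$-cycle by $2j$ kernel pairs, using $j$ vertices of $\tau(x)\cap\tau(y)$ and $j-1$ new vertices of type $\tau(x)$.
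\end{proof}

Next, form the bipartite graph between $\Phi$ and $V$ in which $p\in\Phi$ is adjacent to $y\in V$ if $y\in N(p)$. Put $\theta=\eps/K$ and $\rho=\eps/(10k(K+1)^2)$. Szemer\'edi's regularity lemma~\cite{Sz} gives a $\rho$-regular partition of this graph into an exceptional set and $O_\eps(1)$ clusters of equal size, each contained in $\Phi$ or in $V$. For a cluster $Y\subset V$, let $\Phi_Y$ be the union of the clusters that form a $\rho$-regular pair of density at least $2\theta$ with $Y$.

All but at most $2\rho(K+1)^2n^2+2\theta Kn^2=O(\eps n^2)$ edges of the bipartite graph join some $Y$ to $\Phi_Y$. By regularity, if $Z\subset Y$ and $|Z|\ge\theta|Y|$, then
\begin{equation}\label{reg}
|N(p)\cap Z|\ge\theta|Z|\quad\text{for all but at most $\rho Kn$ pairs $p\in\Phi_Y$.}
\end{equation}
Let $h=2$ if $k$ is even, and $h=3$ if $k$ is odd.

\begin{claim}\label{FewPaths}
The graph $\Phi_Y$ has fewer than $\eps n$ edge-disjoint paths with $h$ edges.
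\end{claim}
\begin{proof}
Suppose that it has $\eps n$ such paths. We select $\lfloor k/2\rfloor\ge2$ vertex-disjoint ones, one at a time. Each pair $p$ of the next path must avoid the earlier paths, and must satisfy the inequality in~\eqref{reg} for $Z=Y$ and for $Z=N(p')\cap Y$, for every pair $p'$ of an earlier path. This excludes at most $2k\eta n+2k\rho Kn<\eps n$ pairs, so the selection is possible. Any two pairs from different selected paths have at least $\theta^2|Y|$ common neighbors.

If $k$ is odd, shorten all but one of the paths to two edges. The paths now have $k$ pairs in total. Arrange them cyclically. Extend the last pair of each path and the first pair of the next by a common neighbor, and extend the middle pair of the longer path, if there is one, by any neighbor. As $|Y|$ is large, the added vertices can be chosen distinct and outside the paths. The result is a $C_k$.
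\end{proof}

Delete at most $3\eps n$ pairs from each $\Phi_Y$ so that no path with $h$ edges remains. For $y\in Y$, denote the resulting graph by $\Phi(y)$, and let $\Phi(y)=\emptyset$ if $y\in V$ is exceptional. All but $O(\eps n^2)$ edges of $H$ lie in $F_W\cup F_\Phi$, where
$$F_\Phi=\{p\cup\{y\}:\ y\in V,\ p\in\Phi(y),\ y\notin p\}.$$
The set $W$, the types, the clusters in $V$ and the graphs $\Phi(y)$ can be specified with $O_\eps(n\log n)$ bits.

\subsection{The even case}

Let $k=2t+2$. We take $F=F_W\cup F_\Phi$ and bound its size. A type that is not rare has at most $t$ elements, since otherwise there is a cycle of $2t+2$ kernel pairs. Let $U=\{x\in V:|\tau(x)|<t\}$. Then
$$|F_W|\le\frac n2\sum_{x\in V}|\tau(x)|\le\frac n2(tn-|U|)+O_\eps(n).$$
Each $\Phi(y)$ is a matching. Fix a type of size $t$ that is not rare, and consider the pairs $p\in\Phi(y)$ that contain a vertex of this type. By Claim~\ref{Close} with $j=t$, their sets $N(p)\cap V$ are pairwise disjoint. These sets have size at least $\eps^2n-|W|$, so there are $O_\eps(1)$ such pairs. Hence all but $O_\eps(1)$ pairs of $\Phi(y)$ lie inside $U$, and $|F_\Phi|\le n|U|/2+O_\eps(n)$. Adding the two bounds gives $|F|\le t\binom n2+O_\eps(n)$.

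\subsection{The odd case}

Let $k=2t+1$, so $t\ge2$. Every component of $\Phi(y)$ is a star or a triangle, so we can orient $\Phi(y)$ with all out-degrees at most one. We use the same orientation for all $y$ in a cluster. If $x$ has out-neighbor $x'$ in $\Phi(y)$ and $y\notin\{x,x'\}$, put $e(x,y)=xx'y$. Every triple of $F_\Phi$ has this form.

Let $T,T'$ be types that are not rare, possibly equal, with $|T\cap T'|=t-1$. Define a digraph on the vertices of these types, with an arc $x\to y$ whenever $\{\tau(x),\tau(y)\}=\{T,T'\}$ and $e(x,y)\in H$.

\begin{claim}\label{Order}
The vertices of this digraph can be ordered so that each has at most $5\eta n$ in-neighbors after it.
\end{claim}
\begin{proof}
Otherwise some nonempty subdigraph has all in-degrees greater than $5\eta n$. Different in-neighbors $x$ of $y$ give different pairs $e(x,y)\setminus\{y\}$ of $\Phi$, and at most $5\eta n$ pairs of $\Phi$ meet five given vertices. So we can successively choose arcs $x_1\to x_0$, $x_2\to x_1$ and $x_3\to x_2$ whose triples form a loose path from $x_0$ to $x_3$ in $H-W$. The ends have types $T$ and $T'$, which contradicts Claim~\ref{Close} with $j=t-1$.
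\end{proof}

Fix such an order for each $\{T,T'\}$. The orientations and orders cost $O_\eps(n\log n)$ further bits. For each pair $xy\subset V$ with no rare vertex and with $j=|\tau(x)\cap\tau(y)|\le t$, put into $F$ the $j$ triples $wxy$ of $F_W$. In addition, put in the following triples, where they are defined:
\begin{itemize}
\item both $e(x,y)$ and $e(y,x)$, if $j\le t-2$;
\item only $e(x,y)$, where $x$ precedes $y$ in the relevant order, if $j=t-1$.
\end{itemize}
Each pair contributes at most $t$ triples, so $|F|\le t\binom n2$.

It remains to count the edges of $H$ in $F_W\cup F_\Phi$ that were left out. Pairs $xy$ with a rare vertex account for $O_\eps(n)$ of them. Pairs with $j=t-1$ account for at most $2^{|W|}\cdot5\eta n^2\le\eps n^2$, by Claim~\ref{Order} and~\eqref{gap}. If $j\ge t$, then an omitted triple through $xy$ misses $t$ vertices of $\tau(x)\cap\tau(y)$. It is not an edge of $H$, since $2t$ kernel pairs would complete it to a loose $k$-cycle as in Claim~\ref{Close}. Thus $|H\setminus F|=O(\eps n^2)$, and Lemma~\ref{Cover} is proved.\qed

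\section{Proof of Theorem~\ref{Approx} for $r=k=3$}\label{sec:triangle}

We begin as in~\cite{BGM}: we record the graph $\Gamma$ of pairs of large codegree, and use the Ruzsa--Szemer\'edi theorem for the edges containing no such pair. The other edges are encoded in~\cite{BGM} by a digraph. We need an encoding whose cost falls whenever pairs are known to be outside the shadow.

For a graph $\Gamma$ on $[n]$ and $i\in\{0,1\}$, let $E_i$ be the set of pairs outside $\Gamma$ with exactly $i$ common $\Gamma$-neighbors. For $xy\in E_1$, denote the common neighbor by $w(xy)$.

\begin{lemma}\label{Encode}
Let $\Gamma$ be triangle-free and let $E\subset E_0$. At most $2^{|E|}$ triple systems $J$ have both of the following properties.
\begin{enumerate}
\item[(i)] Every edge of $J$ contains one pair of $\Gamma$ and two pairs of $E$.
\item[(ii)] There are no distinct vertices $x,w,y,a,b$ with $xw\in\Gamma$ and $xya,wyb\in J$.
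\end{enumerate}
\end{lemma}

We first deduce the theorem and then prove the lemma.

\subsection{Deducing the theorem}

Assume that $\beta<1$ and put $\zeta=\beta/9$. Choose $\eps$ small in terms of $\zeta$, and then an integer $d\ge10$ large in terms of $\eps$. Put $s=\lceil\eps n\rceil$.

For $H\in\Forb_3(n,C_3)$, let $\Gamma$ be the graph of pairs of codegree at least $d$. By~\eqref{shadow}, $|\Gamma|=O(n^2/d)$, so there are $2^{O(d^{-7/8}n^2)}$ choices for $\Gamma$. Its pairs are kernels. Hence $\Gamma$ is triangle-free, and
\begin{equation}\label{cherry}
N(xy)\subset\{w\}\quad\text{whenever $w$ is a common $\Gamma$-neighbor of $x$ and $y$.}
\end{equation}
If some $w$ has $\Gamma$-degree at least $(1-\zeta)n$, then~\eqref{cherry} gives $|\partial(H-\{w\})|\le\zeta n^2$, and $|H-\{w\}|\le\beta n^2$ by~\eqref{shadow}. So it suffices to count the $H$ in which all $\Gamma$-degrees are less than $(1-\zeta)n$.

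For $i=0,1,2$, let $H_i$ consist of the edges with exactly $i$ pairs in $\Gamma$. The 3-graph $H_0$ has a subgraph with at least $|H_0|/(3d)$ edges in which no two edges share a pair. By the theorem of Ruzsa and Szemer\'edi~\cite{RS}, a $C_3$-free 3-graph with this property has $o(n^2)$ edges. So $|H_0|=o(n^2)$, and there are $2^{o(n^2)}$ choices for $H_0$ by Lemma~\ref{Sparse}.

By~\eqref{cherry}, every edge of $H_2$ is $\{x,y,w(xy)\}$ for some $xy\in E_1$, and every edge of $H_1$ has two pairs in $E_0$. As $H$ is $C_3$-free, every subgraph of $H_1$ has property (ii) of Lemma~\ref{Encode}.

A \emph{hole} is a pair of disjoint $s$-sets with at most $2dn$ pairs of $\partial H$ between them.

\begin{claim}\label{Hole}
At most $2^{\binom n2-\eps^2n^2/2}$ members of $\Forb_3(n,C_3)$ have a hole.
\end{claim}
\begin{proof}
Specify $\Gamma$, $H_0$ and the hole, and let $R$ be the set of $s^2$ pairs across the hole. Specify also the at most $2d^2n$ edges that contain a pair of $R\setminus\Gamma$. All this takes $O(d^{-7/8}n^2)$ bits. There are at most $2^{|E_0\setminus R|}$ choices for the rest of $H_1$, by Lemma~\ref{Encode}, and at most $2^{|E_1\setminus R|}$ for the rest of $H_2$. The product of these two numbers is at most $2^{\binom n2-s^2}$.
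\end{proof}

\begin{claim}\label{Match}
If $H$ has no hole, then there is a matching $\M\subset\Gamma$ such that all but $O(\eps n^2)$ edges of $H_1$ contain a pair of $\M$.
\end{claim}
\begin{proof}
Fix a vertex $x$, and apply Lemma~\ref{Split} to the sets $X_w=\{y:xwy\in H_1,\ xw\in\Gamma\}$, where $w\in[n]$. Suppose that the second alternative holds. For each $y\in A\cup A'$ fix $w_y$ with $y\in X_{w_y}$, taking $w_y\in I'$ exactly when $y\in A$. For $y\in A$ and $z\in A'$, the edges $xw_yy$ and $xw_zz$ meet only in $x$, so $N(yz)\subset\{x,w_y,w_z\}$. Thus $yz\in\partial H$ implies $z\in N(xy)\cup N(w_yy)$ or $y\in N(w_zz)$. The pairs $xy$, $w_yy$ and $w_zz$ are not in $\Gamma$, so this happens for at most $3ds\le2dn$ pairs $yz$. Then $(A,A')$ is a hole, a contradiction.

So for each $x$ there are a vertex $m(x)$ and a set $Z(x)$ of size at most $3s$ such that every $xwy\in H_1$ with $xw\in\Gamma$ has $w=m(x)$ or $y\in Z(x)$. Let $\M$ consist of the pairs $xw\in\Gamma$ with $m(x)=w$ and $m(w)=x$.

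Consider $xwy\in H_1$ with $xw\in\Gamma\setminus\M$. Up to exchanging $x$ and $w$, either $m(x)=w$ and $y\in Z(w)$, or $y\in Z(x)\cap Z(w)$. There are at most $3sn$ edges of the first kind. Those of the second kind have a shadow of size at most $|\Gamma|+3sn$, so there are $O(\eps n^2)$ of them by~\eqref{shadow}.
\end{proof}

Suppose that $H$ has no hole, and write $x'$ for the partner of $x$ in $\M$, if there is one. Define
$$F=\bigl\{\{x,y,w(xy)\}:xy\in E_1\bigr\}\cup\{xx'y:\ xx'\in\M,\ xy,x'y\in E_0\}.$$
Then $|H\setminus F|=O(\eps n^2)$. By Lemma~\ref{Sparse}, there are $2^{O(\eps^{1/3}n^2)}$ choices for $\Gamma$, $\M$ and $H\setminus F$. Since $\eps$ is small in terms of $\zeta$, Claim~\ref{Hole} and the next claim complete the proof.

\begin{claim}
If all $\Gamma$-degrees are less than $(1-\zeta)n$, then $F$ has at most $2^{\binom n2-\Omega(\zeta n^2)}$ subgraphs that are $C_3$-free.
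\end{claim}
\begin{proof}
A pair $xy\in E_0$ lies in at most two triples of $F$, namely $xx'y$ and $xyy'$. Call a pair \emph{full} if it is in $E_1$, or if it is in $E_0$ and lies in two triples of $F$. Let $b$ be the number of pairs that are not full. Each triple of $F$ has one pair in $E_1$ or two pairs in $E_0$, so $|F|\le\binom n2-b/2$. We may therefore assume that $b\le\zeta n^2/50$.

From the triples of $[n]$, remove in turn:
\begin{itemize}
\item those with a pair that is not full, at most $\zeta n^3/50$ in number;
\item those remaining that lie in a $\Gamma$-neighborhood, at most $\frac13\binom n2(1-\zeta)n$ in number, because their pairs are in $E_1$;
\item those containing vertices $x,y$ with $xy'\in\Gamma$, at most $2|\Gamma|n=O(n^3/d)$ in number.
\end{itemize}
At least $\zeta n^3/8$ triples survive. Orient each cyclically. Label an arc $(x,y)$ by $w(xy)$ if $xy\in E_1$, and by $x'$ if $xy\in E_0$. An arc and its label form a triple of $F$. The label is a $\Gamma$-neighbor of $x$, so it lies outside the surviving triple.

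Suppose that $(x,y)$ and $(y,z)$ have the same label $w$. Then $xw\in\Gamma$, and $w$ is $w(yz)$ or $y'$. In either case the triple was removed. Hence the three labels are distinct, and each surviving triple gives a copy of $C_3$ in $F$.

A triple of $F$ lies in at most $3n$ of these copies, so we can greedily find $\zeta n^2/72$ edge-disjoint ones. Therefore $F$ has at most $2^{\binom n2}(7/8)^{\zeta n^2/72}$ subgraphs that are $C_3$-free.
\end{proof}

\subsection{Proof of Lemma~\ref{Encode}}

Define a graph $\Pi$ with vertex set $E_0$ by joining $xy$ to $wy$ whenever $xw\in\Gamma$. We identify this edge of $\Pi$ with the triple $xwy$. A \emph{square} is a set $\{xy,xz,wy,wz\}\subset E_0$ with $xw,yz\in\Gamma$; it induces a 4-cycle in $\Pi$.

For $G\subset E_0$, let $\omega(G)=0$ if $\Pi[G]$ has an isolated vertex. Otherwise let $\omega(G)=7^q$, where $q$ is the number of components of $\Pi[G]$ that are squares. The lemma follows from the next two claims.

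\begin{claim}
For each $G\subset E$, at most $\omega(G)$ triple systems $J$ satisfy {\rm(i)}, {\rm(ii)} and $\partial J\setminus\Gamma=G$.
\end{claim}
\begin{proof}
Such a $J$ is a set of edges of $\Pi[G]$ that covers $G$. So there is no such $J$ if $\Pi[G]$ has an isolated vertex. We first show that if $xy,wy\in G$ and $xw\in\Gamma$, then
\begin{equation}\label{missing}
xwy\notin J\quad\Longrightarrow\quad N_J(xy)=N_J(wy)=\{z\}\ \text{ for some $z$ with $yz\in\Gamma$.}
\end{equation}
Indeed, both neighborhoods are nonempty, and by (ii) every element of one equals every element of the other. If $yz\notin\Gamma$, then (i) gives $xz,wz\in\Gamma$, and $\Gamma$ has a triangle. This proves~\eqref{missing}. In particular, an edge of $\Pi[G]$ that lies in no square contained in $G$ belongs to $J$.

Now let $Q=\{xy,xz,wy,wz\}\subset G$ be a square, with $xw,yz\in\Gamma$. Then $J$ contains both $xwy$ and $xwz$, or both $xyz$ and $wyz$. To see this, suppose that one of the four triples, say $xwy$, is not in $J$. By~\eqref{missing}, $N_J(xy)=N_J(wy)=\{v\}$ with $yv\in\Gamma$. If $v\ne z$, then $xyz\notin J$, and~\eqref{missing} applied to $xyz$ gives $xv\in\Gamma$, contrary to $xy\in E_0$. So $xyz,wyz\in J$.

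It follows that there are at most seven possibilities for $J$ on the four edges of $\Pi[Q]$. It also follows, by (ii), that every edge of $J$ containing a pair of $Q$ lies inside $\{x,w,y,z\}$.

Suppose finally that $Q$ is not a component of $\Pi[G]$. By symmetry, we may assume that there is $xu\in G$ with $yu\in\Gamma$ and $u\notin\{x,w,y,z\}$. Then $xyu\notin J$, so~\eqref{missing} gives $N_J(xy)=N_J(xu)=\{v\}$ with $xv\in\Gamma$. As $v\in\{w,z\}$, we have $v=w$. Hence $xyz\notin J$, and so $xwy,xwz\in J$. Since $wux\in J$ and $yu\in\Gamma$, property (ii) gives $wyz\notin J$. Thus $G$ determines $J$ except on the components that are squares.
\end{proof}

\begin{claim}
For $E\subset E_0$, let $\phi(E)$ be the expectation of $\omega(G)$ for a uniformly random $G\subset E$. Then $\phi(E)\le1$. Moreover, $\phi(E)\le3/4$ if $\Pi[E]$ has a vertex of degree at most one.
\end{claim}
\begin{proof}
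We use induction on $|E|$, starting from $\phi(\emptyset)=1$. Let $p$ be a vertex of minimum degree $\delta$ in $\Pi[E]$. For $C\subset E$, let $\overline C$ consist of $C$ and its neighbors in $\Pi[E]$.

With probability $1/2$ we have $p\notin G$. Otherwise $p$ lies in a component of $\Pi[G]$. A given connected set $C\ni p$ is this component with probability $2^{-|\overline C|}$, and the conditional expectation of $\omega(G)$ is then $\omega(C)\phi(E\setminus\overline C)\le\omega(C)$. The value $\omega(C)$ is 0 for $C=\{p\}$, 7 for a square, and 1 otherwise. Therefore
\begin{equation}\label{rec}
\phi(E)\le\frac12\,\phi(E\setminus\{p\})+\frac12-2^{-\delta-1}+6\sum_Q2^{-|\overline Q|},
\end{equation}
where the sum is over the squares $Q\subset E$ containing $p$. A square containing $p=xy$ is determined by a neighbor of $p$ containing $x$ and a neighbor containing $y$. So there are at most $\lfloor\delta^2/4\rfloor$ terms.

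A pair outside a square $Q$ has at most one neighbor in $Q$. Indeed, with the notation above, such a pair with a neighbor in $Q$ is, up to symmetry, $uy$ with $u\notin\{x,w,y,z\}$. If it were adjacent to both $xy$ and $wy$, then $u,x,w$ would span a triangle in $\Gamma$. Hence $|\overline Q|\ge4+4(\delta-2)=4\delta-4$.

If $\delta\le1$, the sum in~\eqref{rec} is empty and $\phi(E)\le3/4$. If $\delta\ge3$, then $6\lfloor\delta^2/4\rfloor2^{4-4\delta}\le2^{-\delta-1}$, so $\phi(E)\le1$. Let $\delta=2$. We are done if the sum is empty, so suppose that it has one term $Q$.
\begin{itemize}
\item If $|\overline Q|\ge6$, then $6\cdot2^{-6}\le2^{-3}$ gives $\phi(E)\le1$.
\item If $|\overline Q|=5$, then only one vertex of $Q$ has a neighbor outside $Q$. So a neighbor of $p$ has degree one in $\Pi[E\setminus\{p\}]$, and $\phi(E)\le\frac38+\frac12-\frac18+\frac6{32}<1$.
\item If $|\overline Q|=4$, then $Q$ is a component of $\Pi[E]$, so $\phi(E)=\phi(Q)\phi(E\setminus Q)$. The subsets of $Q$ of sizes $0,1,2,3,4$ have total weights $1,0,4,4,7$. Thus $\phi(Q)=1$ and $\phi(E)\le1$.\qedhere
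\end{itemize}
\end{proof}

\section{Proof of Lemma~\ref{Adm}}\label{sec:adm}

Let $P_2$ be the loose path of length two. For even $k$, every admissible $r$-graph is $P_2$-free, and every $r$-graph whose edges have a common pair is admissible. Only $O(m^{r-3})$ sets of size $r$ contain two given pairs. So the number of $r$-graphs on $[m]$ whose edges have a common pair is $(1+o(1))\binom m22^{\binom{m-2}{r-2}}$.

\subsection{The case $r=3$}

In a $P_2$-free 3-graph, sharing at least two vertices is a transitive relation on the edges. So any two edges in a component share two vertices. It follows that each component has at most four vertices or has a pair lying in all its edges. For $k\ge6$ all edges are in one component, so only $O(m^4)$ admissible 3-graphs have no common pair, and we are done.

For $k=4$, the number of connected admissible 3-graphs on $j$ labeled vertices is $1,0,1,11$ for $j=1,2,3,4$, and $\binom j2$ for $j\ge5$. The exponential formula gives the stated generating function. These numbers are at most $2^j$, so $a(m)\le(2m)^m$. For each fixed $j\ge3$, using $\lfloor m/j\rfloor$ components of size $j$ gives $a(m)\ge m^{(1-1/j-o(1))m}$. Hence $a(m)=m^{(1+o(1))m}$.

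\subsection{The case $r>3$}

It suffices to show that there are at most $(1+o(1))\binom m22^{\binom{m-2}{r-2}}$ $P_2$-free $r$-graphs on $[m]$. Let $B$ be a maximal one. No two of its kernels, equal or not, share exactly one vertex. So no singleton is a kernel, and the kernel pairs form a matching $\M$. For $p\in\M$, let $A_p$ be the set of $v\notin p$ for which $p\cup\{v\}$ is a kernel. For the same reason, the sets $p\cup A_p$ are pairwise disjoint, and every edge meeting $p\cup A_p$ contains $p$.

\begin{claim}
Suppose that $e\in B$ is not generated by $r-3$ of its vertices. Then either $p\subset e\subset p\cup A_p$ for some $p\in\M$, or $r=4$ and $e$ is a union of two pairs of $\M$.
\end{claim}
\begin{proof}
Let $D_1,\ldots,D_j$ be the minimal nonempty closed subsets of $e$. They are disjoint, each has at least two vertices, and each is generated by any one of its vertices. If they cover $e$, then $r-2\le j\le r/2$, which gives the second outcome.

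Otherwise let $v$ be any vertex of $e$ outside them. Then $\cl v$ contains some $D_i$, say $D_1$. The set $\{v\}\cup(e\setminus\cl v)$ generates $e$, so $|\cl v|\le3$. Thus $|D_1|=2$ and $\cl v=D_1\cup\{v\}$. If $j\ge2$, we could drop a vertex of $D_2$ from this generating set and generate $e$ with $r-3$ vertices. So $j=1$, and the first outcome holds with $p=D_1$.
\end{proof}

By Lemma~\ref{Closed},
\begin{equation}\label{ptwo}
|B|\le\sum_{p\in\M}\binom{|A_p|}{r-2}+\binom{|\M|}{r-2}+O(m^{r-3}),\qquad\text{where}\quad2|\M|+\sum_{p\in\M}|A_p|\le m.
\end{equation}
Theorem~\ref{Maximal} with $j=1$ shows that there are $2^{O(m\log m)}$ choices for $B$. In particular, for every $u$ there are $2^{O(u^{r-2})}$ $P_2$-free $r$-graphs on $u$ given vertices.

Fix a small $\gamma=\gamma(r)>0$. If $|A_p|\le(1-\gamma)m$ for all $p$, then~\eqref{ptwo} gives $|B|\le(1-\gamma+o(1))\binom m{r-2}$. The subgraphs of all such $B$ are negligible in number.

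Otherwise, take $p$ with $|A_p|>(1-\gamma)m$. Put $U=[m]\setminus(p\cup A_p)$ and $u=|U|\le\gamma m$. The edges not containing $p$ lie inside $U$. For $v\in U$ the set $p\cup\{v\}$ is not a kernel, so $O(um^{r-4})$ edges contain $p$ and meet $U$. For a given $u$, the number of $r$-graphs contained in some such $B$ is therefore at most
$$\binom m2m^u\,2^{\binom{m-2-u}{r-2}+O(um^{r-4}\log m)+O(u^{r-2})}\le\binom m22^{\binom{m-2}{r-2}-\Omega(um^{r-3})},$$
since $\gamma$ is small and $r>3$. The term $u=0$ is $\binom m22^{\binom{m-2}{r-2}}$, and the sum of the other terms is negligible.\qed

\section{Concluding remarks}

$\bullet$ For odd $k$, the bound $O(2^{-cn^{r-2}})$ in Theorem~\ref{Main} is best possible apart from the value of $c$. Fix a $t$-set $L$ and an $r$-set $e$ disjoint from it. Take $e$ together with any family of $r$-sets that meet $L$ and miss $e$. This gives $2^{S-O(n^{r-2})}$ members of $\Forb_r(n,C_k)$, and almost none of them is standard.

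\medskip\noindent
$\bullet$ The last assertion of Theorem~\ref{Main} fails for $(r,k)=(3,4)$. By~\cite[Theorem 1.1]{KMV}, an extremal 3-graph consists of all triples through one vertex and a $P_2$-free 3-graph with at least $n-3$ edges on the other $n-1$ vertices. All but at most two components of the latter are complete 3-graphs on four vertices, so there are at most $n^{(3/4+o(1))n}$ extremal 3-graphs. By Theorem~\ref{Main}, almost no $C_4$-free triple system is contained in one of them.

\medskip\noindent
$\bullet$ Theorem~\ref{Maximal} gives $|\Forb_r(n,F)|\le2^{\ex_r(n,F)+O(n^j\log n)}$ with no knowledge of $\ex_r(n,F)$. So $|\Forb_r(n,F)|=2^{(1+o(1))\ex_r(n,F)}$ whenever $r\ge3$, every edge of $F$ has at least two vertices of degree one, and $\ex_r(n,F)=\Omega(n^{r-1})$. Jiang and Longbrake~\cite{JL} proved this when $r\ge4$ and $F$ is a hypertree. It would be interesting to know whether the formula holds for every $F$ obtained from a graph by adding a new vertex to each edge, provided that $\ex_3(n,F)=\Omega(n^2)$.

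\end{document}
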